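\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\large\bf Pseudo full likelihood estimation in the general shared frailty
model: a short proof of the asymptotic theory}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Summary}
We give a short proof of the theorem of Zucker, Gorfine and Hsu on the pseudo
full likelihood estimator for clustered failure times. One exact finite-sample
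identity eliminates the estimated baseline hazard from the score. It yields a
unique consistent root, asymptotic normality and a consistent sandwich
estimator. Three of the original assumptions become unnecessary. The original
invertibility condition and a weight in the original covariance formula both
need correction, as we show by counterexamples.

\medskip
\noindent{\it Key words:} Adjoint equation; Clustered failure times; Frailty
model; Sandwich estimator; Volterra equation.

\section{Introduction}
Failure times of relatives tend to be dependent. The shared frailty model
accounts for this by multiplying the hazards in each family by a common
unobserved variable. For gamma frailty, the large-sample theory of maximum
likelihood is due to Murphy (1994, 1995) and Parner (1998). For a general
frailty law, Gorfine et al.\ (2006) proposed computing the baseline hazard by a
forward recursion and inserting it into the likelihood score. The method has
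been extended to case-control studies (Gorfine et al., 2009) and implemented in
software (Monaco et al., 2018).

Its detailed theory was given by Zucker, Gorfine and Hsu (2006), henceforth ZGH;
all our comments refer to the arXiv text of that paper. ZGH obtain consistency
from interpolation, a compactness argument in function space, a finite-net law
of large numbers and the theorem of Foutz (1977). For normality they expand the
hazard estimator, represent it through a product integral, and substitute the
result into the score. The closest other work is Dabrowska (2006), who treats
the recursion of Bagdonavi\v{c}ius and Nikulin (1999) for independent
individuals. She uses Gronwall inequalities and establishes both the convergence
of the parameter derivative of the hazard estimator and its weak convergence as
a process.

The proof below needs neither of these last two results, nor even a rate of
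convergence for the hazard estimator. The recursion makes the average martingale
residual vanish identically, so any weighted integral of that residual can be
added to the score without changing it. We choose the weight so that, between
two given parameter values, the change in the hazard cancels exactly. What
remains is a finite-dimensional linear equation.

Several ingredients are borrowed. Adding a term that removes the effect of a
nuisance parameter is the idea of Neyman (1959); see also Newey (1994). Lemma~1
is classical Picard iteration (cf.\ Gill and Johansen, 1990), and we use it for
consistency as Dabrowska uses Gronwall's inequality. The contraction in Claim~C
is the one behind Foutz's theorem, and Step~II is a version of a familiar
argument (cf.\ Lin et al., 2000, Appendix). Our contribution is the exact form of
the cancellation (Lemma~4), its use for all the conclusions about the Euclidean
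parameter at once, and the bound in Lemma~2.

Our statement differs from that of ZGH as follows. We drop their conditions on
the frailty density near zero, on boundedness of the hazard rate and on the
jumps of the censoring law. We list the smoothness in the frailty parameter that
they use without listing. We also make two corrections, without which the
theorem is false: the \emph{limit} of the derivative matrix must be invertible,
and the weight in the covariance estimator must be changed.

Section 2 describes the estimator and Section 3 states the theorem. Section 4
contains the conditions, the proof and, at the end, the two counterexamples,
which the proof does not use.

\section{The Estimation Procedure}
There are $n$ families. We describe one of them and omit its index; $P_n$
denotes the average over families. Member $j$ has covariates
$Z_j\in\mathbb R^p$, follow-up time $T_j\le\tau$ and failure indicator
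$\delta_j$. Given the family's frailty $W>0$, which has density $f(w;\theta)$,
the member's cumulative hazard is $We^{\beta^TZ_j}\Lambda(t)$. Write
$\gamma=(\beta^T,\theta)^T$ and $\eta=(\gamma,\Lambda)$, with true value
$\eta^\circ=(\gamma^\circ,\Lambda^\circ)$. An integral $\int_0^t$ is over $(0,t]$,
and a time integral without limits is over $(0,\tau]$.

Let $N_j(t)=\delta_jI(T_j\le t)$ and $Y_j(t)=I(T_j\ge t)$, with sums $N$ and $Y$
over the family, and put
\[
R(t)=\sum_jY_j(t)e^{\beta^TZ_j},\qquad H(t)=\int_0^tR\,d\Lambda ,
\]
\[
\phi_r(\theta,h)=\int_0^\infty w^re^{-hw}f(w;\theta)\,dw,\qquad
\ell_r=\log\phi_r,\qquad \psi_r=\phi_{r+1}/\phi_r=-\partial_h\ell_r .
\]
The family's intensity with respect to $d\Lambda$, and its residual process, are
\[
y(t,\eta)=R(t)\,\psi_{N(t-)}(\theta,H(t-)),\qquad
M(t,\eta)=N(t)-\int_0^ty(s,\eta)\,d\Lambda(s).
\]
Set $S_n=P_ny$, $\bar N=P_nN$, $\bar M=P_nM$, $S=\E y$ and $F=\E N$.
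Expectations are always taken under the true law. The part of the family's
log-likelihood that involves $\gamma$ is
\[
l(\eta)=\sum_j\delta_j\beta^TZ_j+\ell_{N(\tau)}(\theta,H(\tau)).
\]
The score is $U=P_n\xi$, where $\xi=\partial_\gamma l$. The symbol
$\partial_\gamma$ always means differentiation with $\Lambda$ held fixed.

For given $\gamma$, the hazard estimator is the step function defined by
\begin{equation}\label{rec}
\hat\Lambda_\gamma(t)=\int_0^t\frac{d\bar N(s)}{S_n(s,\gamma,\hat\Lambda_\gamma)} .
\end{equation}
The denominator at a failure time involves only earlier jumps, so (\ref{rec}) is
an explicit recursion, and it is the one used by ZGH. With
$\hat\eta_\gamma=(\gamma,\hat\Lambda_\gamma)$, it says that
\begin{equation}\label{zero}
\bar M(t,\hat\eta_\gamma)=0\quad\mbox{for all $t$ and $\gamma$.}
\end{equation}
The estimator $\hat\gamma$ is a zero of $\hat U(\gamma)=U(\hat\eta_\gamma)$. We
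write $\hat\eta=(\hat\gamma,\hat\Lambda)$ for $\hat\eta_{\hat\gamma}$.

\section{Asymptotic Properties}
Let $\dot\xi=\partial_\gamma\xi$ and $\dot y=\partial_\gamma y$, and define
\begin{align*}
q(u,\eta)&=-\partial_\gamma\{R(u)\,\psi_{N(\tau)}(\theta,H(\tau))\},\\
k(u,t,\eta)&=-I(u<t)\,R(u)R(t)\,(\partial_h\psi_{N(t-)})(\theta,H(t-)).
\end{align*}
By the chain rule, the derivatives of $\xi$ and $y(t)$ with respect to $\Lambda$
in a direction $\Delta$ are
\begin{equation}\label{der}
\int q(u,\eta)\,d\Delta(u)\qquad\mbox{and}\qquad-\int k(u,t,\eta)\,d\Delta(u).
\end{equation}
With all functions evaluated at $\eta^\circ$, let $a$ be the bounded solution of
the backward equation
\begin{equation}\label{adj}
S(u)\,a(u)=\E q(u)+\int \E k(u,t)\,a(t)\,d\Lambda^\circ(t),
\end{equation}
which exists and is unique by Lemma~4, and put
\[
\mu=\int a\,dM,\qquad
\bD=\E\Big[\dot\xi-\int a\,\dot y^T\,d\Lambda^\circ\Big],\qquad
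\Sigma=\E[(\xi+\mu)(\xi+\mu)^T].
\]
The sample version of $a$ is computed backwards over the failure times
$\tau_1<\tau_2<\cdots$ from
\begin{equation}\label{ahat}
S_n(\tau_i,\hat\eta)\,\hat a(\tau_i)=P_nq(\tau_i,\hat\eta)
+\sum_{j>i}P_nk(\tau_i,\tau_j,\hat\eta)\,\hat a(\tau_j)\,
\{\hat\Lambda(\tau_j)-\hat\Lambda(\tau_j-)\}.
\end{equation}
Let $\hat\xi=\xi(\hat\eta)$ and $\hat\mu=\int\hat a\,dM(\cdot,\hat\eta)$. Let
$\bD_n(\gamma)$ be the Jacobian of $\hat U$, and set
\[
\hat\bV=P_n\hat\xi\hat\xi^T,\qquad \hat\bG=\int\hat a\hat a^T\,d\bar N,\qquad
\hat\bC=P_n(\hat\xi\hat\mu^T+\hat\mu\hat\xi^T).
\]
These are the matrices of ZGH, with $\hat a$ in place of their product-integral
weight. Below, $\|\cdot\|$ is the supremum norm on $[0,\tau]$.

\head{Theorem.} {\it Under the conditions of Section 4.1, the following hold.}
\begin{description}
\item[A.] For each $\gamma\in\cG$, the equation
$\Lambda(t)=\int_0^tdF(s)/S(s,\gamma,\Lambda)$ has a unique continuous
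nondecreasing solution $\Lambda_\gamma$. We have
$\Lambda_{\gamma^\circ}=\Lambda^\circ$ and
$\sup_{\gamma\in\cG}\|\hat\Lambda_\gamma-\Lambda_\gamma\|\to0$ a.s.
\item[B.] $\sup_{\gamma\in\cG}|\hat U(\gamma)-\E\xi(\gamma,\Lambda_\gamma)|\to0$ a.s.
\item[C.] There is a fixed ball about $\gamma^\circ$ in which, almost surely for
all large $n$, $\hat U$ has exactly one zero $\hat\gamma$. Moreover
$\hat\gamma\to\gamma^\circ$ and $\|\hat\Lambda-\Lambda^\circ\|\to0$ a.s.
\item[D.] $n^{1/2}(\hat\gamma-\gamma^\circ)=-\bD^{-1}n^{1/2}P_n(\xi+\mu)+o_p(1)$,
which converges in law to the normal distribution with mean zero and covariance
$\bD^{-1}\Sigma\,\bD^{-T}$.
\item[E.] $\bD_n(\hat\gamma)^{-1}(\hat\bV+\hat\bG+\hat\bC)\,\bD_n(\hat\gamma)^{-T}
\to\bD^{-1}\Sigma\,\bD^{-T}$ a.s.
\end{description}
Parts A--C are proved in Section 4.3, and parts D and E in Section 4.4.

\section{Technical Conditions and Proofs}

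\subsection{Technical Conditions}
\begin{enumerate}
\item The families are independent and identically distributed, with at most $m$
members each.
\item Follow-up ends at $\tau<\infty$, and $y^*=\E Y(\tau)>0$.
\item The frailty is independent of the covariates and the family size. Given
frailty and covariates, censoring is independent and noninformative (Andersen et
al., 1993, Section III.2).
\item The covariates are bounded, and $\gamma$ ranges over a compact set $\cG$
containing a closed ball $\cB$ centered at $\gamma^\circ$.
\item $\Lambda^\circ$ is finite and continuous on $[0,\tau]$, with
$\Lambda^\circ(0)=0$.
\item The frailty has a finite moment of order $m+2$, and $\ell_0,\dots,\ell_m$
are twice continuously differentiable on $\Theta\times[0,\infty)$, where
$\Theta$ is the set of values of $\theta$ in $\cG$.
\item The matrix $\bD$ is invertible.
\end{enumerate}

Condition 3 enters only through the standard description of the model, which is
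also the starting point of ZGH. In the observed filtration, the $N_j$ have no
common jumps, and at $\eta^\circ$ the processes
\[
M_j(t)=N_j(t)-\int_0^tY_j(s)e^{\beta^TZ_j}\psi_{N(s-)}(\theta,H(s-))\,d\Lambda(s)
\]
are martingales. In particular, $dF=S(\cdot,\eta^\circ)\,d\Lambda^\circ$.

The derivatives in Condition 6 are those that occur in the matrix $\bD_n$ of ZGH,
who use their boundedness and continuity in proving Claims B and C. It suffices
that $f$ be twice continuously differentiable in $\theta$ and that
$(1+w)^{m+2-i}|\partial_\theta^if|$ have an integrable majorant for $i=0,1,2$.
This covers the gamma, log-normal and inverse Gaussian families. The last two
violate the power law at zero in Assumption 7 of ZGH.

We shall see, without using Condition 7, that $\bD_n(\gamma^\circ)\to\bD$ a.s.
Thus Condition 7 is Assumption 11 of ZGH, that $\bD_n(\gamma^\circ)$ is invertible
with probability tending to one, together with boundedness in probability of the
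inverse. Section 4.5 shows that this addition cannot be omitted.

\subsection{Technical Preliminaries}
The letter $K$ denotes a constant, and $\omega$ a nondecreasing function with
$\omega(0+)=0$. Both are nonrandom and free of $n$, and may change from line to
line. We take $n$ so large that $P_nY(\tau)\ge y^*/2$, which holds eventually with
probability one.

Besides the ordinary limit theorems and Doob's inequality, we use two standard
facts. The first is the strong law of Ranga Rao (1963); see also Andersen and Gill
(1982, Appendix III). If $X$ is a bounded process on $[0,\tau]$, observed
independently for each family, whose paths are right-continuous with left limits
(or left-continuous with right limits), then $\|P_nX-\E X\|\to0$ a.s. The second
is integration by parts. Let $\|g\|_V$ be $\|g\|$ plus the total variation of $g$.
For right-continuous $G$ of bounded variation,
\begin{equation}\label{parts}
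\Big|\int_0^tg\,dG\Big|\le2\|g\|_V\|G\| .
\end{equation}

We also need that the score has mean zero. When $\Lambda$ is continuous, the
process $\ell_{N(t)}(\theta,H(t))$ starts at $0$, jumps by $\log\psi$ at each
failure, and otherwise changes by $-y\,d\Lambda$. Hence
\[
l=\sum_j\int\log\{e^{\beta^TZ_j}\psi_{N(t-)}(\theta,H(t-))\}\,dN_j(t)-\int y\,d\Lambda .
\]
Differentiating in $\gamma$ gives
\begin{equation}\label{score}
\xi=\sum_j\int x_j\,dM_j,\qquad
x_j(t)=\partial_\gamma\log\{e^{\beta^TZ_j}\psi_{N(t-)}(\theta,H(t-))\}.
\end{equation}
The $x_j$ are bounded and predictable, so $\E\xi(\eta^\circ)=0$.

\head{Lemma 1:} Let $\mathcal X$ be a nonempty, uniformly closed set of bounded
Borel functions on $[0,\tau]$, and let $\kappa$ be a measure of finite mass $c$.
Suppose that $\Phi:\mathcal X\to\mathcal X$ satisfies one of the following bounds
for all $x,x',t$:
\[
|\Phi x(t)-\Phi x'(t)|\le\int_0^t\sup_{u<s}|x(u)-x'(u)|\,d\kappa(s),\qquad
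|\Phi x(t)-\Phi x'(t)|\le\int_{(t,\tau]}|x-x'|\,d\kappa .
\]
Then $\Phi$ has a unique fixed point $x^*$, and
$\|x^*-x\|\le e^c\|\Phi x-x\|$ for every $x\in\mathcal X$.

\head{Proof:} Iterating either bound gives
\[
\|\Phi^jx-\Phi^jx'\|\le\kappa^{\otimes j}\{s_1<\dots<s_j\}\,\|x-x'\|
\le\frac{c^j}{j!}\|x-x'\| .
\]
Thus there is at most one fixed point, and
$\sum_{j\ge0}\|\Phi^{j+1}x-\Phi^jx\|\le e^c\|\Phi x-x\|$. The iterates therefore
converge to a fixed point within the stated distance of $x$. \hfill$\Box$

\head{Lemma 2:} There is a constant $L$ with the following property. If
$\gamma\in\cG$, if $\Lambda$ is continuous and nondecreasing with $\Lambda(0)=0$,
and if $\int S(t,\gamma,\Lambda)\,d\Lambda(t)\le m$, then $\Lambda(\tau)\le L-1$.

\head{Proof:} Choose $\nu$ with $\nu^{-1}\le e^{\beta^TZ_j}\le\nu$ on $\cG$. The
Cauchy--Schwarz inequality $\phi_{r+1}^2\le\phi_r\phi_{r+2}$ shows that $\psi_r$
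increases with $r$ and decreases with $h$. So for any nondecreasing $\Lambda$ with
$\Lambda(0)=0$,
\begin{equation}\label{low}
y(t,\eta)\ge\nu^{-1}Y(\tau)\,\psi_0(\theta,m\nu\Lambda(t)).
\end{equation}
Since $\psi_0=-\partial_h\ell_0$, taking expectations and integrating against a
continuous $\Lambda$ yields
\[
m\ge-\frac{y^*}{m\nu^2}\log\phi_0(\theta,m\nu\Lambda(\tau)).
\]
But $\phi_0(\theta,h)\downarrow0$ as $h\to\infty$, uniformly on $\Theta$ by Dini's
theorem. This bounds $\Lambda(\tau)$. \hfill$\Box$

\medskip
Let $\cL$ be the convex set of right-continuous nondecreasing functions with
$\Lambda(0)=0$ and $\Lambda(\tau)\le L$. Lemma 2 shows that
$\Lambda^\circ\in\cL$. Put $d(\eta,\eta')=|\gamma-\gamma'|+\|\Lambda-\Lambda'\|$.

\head{Lemma 3:} The following hold on $\cG\times\cL$, uniformly in the data and
the time arguments.
\begin{itemize}
\item[(a)] Each of $\xi,\dot\xi,y,\dot y,q,k$ is bounded by $K$, and changes by at
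most $\omega(d(\eta,\eta'))$ when $\eta$ is replaced by $\eta'$.
\item[(b)] Each of $y,\dot y,q,k$ has $\|\cdot\|_V\le K$ in each time argument.
\item[(c)] $|y(t,\gamma,\Lambda)-y(t,\gamma,\Lambda')|\le
K\sup_{u<t}|\Lambda(u)-\Lambda'(u)|$, and $S,S_n\ge1/K$.
\end{itemize}

\head{Proof:} Once the finitely many indicators are fixed, each quantity is a
continuous function of $\gamma$, the covariates and the numbers $\Lambda(T_j)$ and
$\Lambda(t-)$, all of which lie in a compact set. This gives (a). In $u$, both $q$
and $k$ are step functions with at most $m+1$ jumps. Next, $y,\dot y,k$ vanish at
$t$ unless $N(t-)\le m-1$, and for $r\le m-1$ the function
$\psi_r=\exp(\ell_{r+1}-\ell_r)$ is twice continuously differentiable. So between
the points $T_j$ and $u$, they are Lipschitz functions of the monotone function
$\Lambda(t-)$. This gives (b). Part (c) follows from the boundedness of
$\partial_h\psi_r$ and from (\ref{low}). \hfill$\Box$

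\medskip
We come to the main identity. Fix any two points $\eta=(\gamma,\Lambda)$ and
$\eta'=(\gamma',\Lambda')$ of $\cB\times\cL$, which may depend on the data. Let
$\av g=\int_0^1P_n\,g(\eta+s(\eta'-\eta))\,ds$ denote the average of $g$ over the
sample and over the segment joining them. Define $\tilde a$ and $\tilde\bD$ by
\begin{equation}\label{sec}
S_n(u,\eta')\,\tilde a(u)=\av q(u)+\int\av k(u,t)\,\tilde a(t)\,d\Lambda(t),\qquad
\tilde\bD=\av{\dot\xi}-\int\tilde a\,\av{\dot y}^T\,d\Lambda .
\end{equation}

\head{Lemma 4:} Equations (\ref{adj}) and (\ref{sec}) have unique bounded
solutions, with $\|a\|_V\le K$ and $\|\tilde a\|_V\le K$. We have
\begin{equation}\label{id}
\Big\{U(\eta')+\int\tilde a\,d\bar M(\cdot,\eta')\Big\}
-\Big\{U(\eta)+\int\tilde a\,d\bar M(\cdot,\eta)\Big\}=\tilde\bD\,(\gamma'-\gamma).
\end{equation}
Further, there are random variables $\eps_n\to0$ a.s., not depending on $\eta$ or
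$\eta'$, such that
\begin{equation}\label{conv}
\|\tilde a-a\|+|\tilde\bD-\bD|\le\eps_n+\omega\big(d(\eta,\eta^\circ)+d(\eta',\eta^\circ)\big).
\end{equation}

\head{Proof:} Divide the equation for $\tilde a$ by $S_n$. Since $k(u,t)=0$ for
$t\le u$, the second form of Lemma 1 applies with $d\kappa=K\,d\Lambda$. It gives
existence, uniqueness and, on taking $x=0$, the bound $\|\tilde a\|\le K$. The
equation itself and Lemma 3 then give $\|\tilde a\|_V\le K$. The same reasoning
applies to $a$, which is left-continuous by (\ref{adj}).

Put $\Delta=\Lambda'-\Lambda$. Integrating the derivatives (\ref{der}) along the
segment, we obtain
\begin{align*}
U(\eta')-U(\eta)&=\av{\dot\xi}(\gamma'-\gamma)+\int\av q\,d\Delta,\\
d\bar M(t,\eta')-d\bar M(t,\eta)&=-S_n(t,\eta')\,d\Delta(t)
-\Big\{\av{\dot y}(t)^T(\gamma'-\gamma)-\int\av k(u,t)\,d\Delta(u)\Big\}d\Lambda(t).
\end{align*}
Integrate $\tilde a(t)$ against the second line and add the first. By Fubini's
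theorem and (\ref{sec}), the coefficient of $d\Delta(u)$ is zero. This is
(\ref{id}).

For (\ref{conv}), Lemma 1 with $x=a$ gives
\[
\|\tilde a-a\|\le K\sup_u\Big|\av q(u)+\int\av k(u,t)\,a(t)\,d\Lambda(t)-S_n(u,\eta')\,a(u)\Big| .
\]
On the right, first replace the integrator $\Lambda$ by $\Lambda^\circ$. By
(\ref{parts}) and Lemma 3(b), the error is at most $K\|\Lambda-\Lambda^\circ\|$.
Then evaluate $q$, $k$ and $y$ at $\eta^\circ$. By Lemma 3(a), the error is at
most $\omega(d(\eta,\eta^\circ)+d(\eta',\eta^\circ))$. What is left is the sample
mean of the process
\[
q(u,\eta^\circ)+\int k(u,t,\eta^\circ)\,a(t)\,d\Lambda^\circ(t)-y(u,\eta^\circ)\,a(u).
\]
This process is bounded, left-continuous and of bounded variation, and it has
mean zero by (\ref{adj}). Its sample mean therefore tends to zero uniformly, a.s.
In $\tilde\bD$, replace $\tilde a$ by $a$, with error at most $K\|\tilde a-a\|$,
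and make the same two replacements. What is left is the sample mean of
$\dot\xi-\int a\,\dot y^Td\Lambda^\circ$ at $\eta^\circ$, which tends to $\bD$ a.s.
\hfill$\Box$

\subsection{Consistency}

\head{Claim A:} $\hat\Lambda_\gamma$ converges a.s.\ to $\Lambda_\gamma$, uniformly
in $t$ and $\gamma$.

\head{Proof:} Consider the two maps of $\cL$ into itself given by
\[
\Phi_\gamma\Lambda(t)=L\wedge\int_0^t\frac{dF(s)}{S(s,\gamma,\Lambda)},\qquad
\Phi_{n\gamma}\Lambda(t)=L\wedge\int_0^t\frac{d\bar N(s)}{S_n(s,\gamma,\Lambda)} .
\]
By Lemma 3(c), the first form of Lemma 1 applies to them with $d\kappa=K\,dF$ and
$d\kappa=K\,d\bar N$. Both measures have mass at most $Km$.

The fixed point $\Lambda_\gamma$ of $\Phi_\gamma$ is continuous and satisfies
$S\,d\Lambda_\gamma\le dF$. By Lemma 2 it is at most $L-1$, so it solves the
equation in part A. Conversely, Lemma 2 shows that any continuous nondecreasing
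solution of that equation is a fixed point of $\Phi_\gamma$. This gives uniqueness
and $\Lambda_{\gamma^\circ}=\Lambda^\circ$.

The fixed point of $\Phi_{n\gamma}$ is
$\hat\Lambda^L_\gamma=L\wedge\hat\Lambda_\gamma$. Indeed, the integrand agrees with
that of (\ref{rec}) up to and including the time at which $\hat\Lambda_\gamma$
first reaches or passes $L$, and from then on both sides equal $L$. Apply Lemma 1
with $x=\Lambda_\gamma$, and then (\ref{parts}) with $g=1/S$. For each fixed
$\gamma$,
\[
\|\hat\Lambda^L_\gamma-\Lambda_\gamma\|
\le K\|\Phi_{n\gamma}\Lambda_\gamma-\Phi_\gamma\Lambda_\gamma\|
\le K\|(S_n-S)(\cdot,\gamma,\Lambda_\gamma)\|+K\|\bar N-F\|\to0\quad\mbox{a.s.}
\]
By Lemma 3, replacing $\gamma$ by $\gamma'$ changes either map by at most
$\omega(|\gamma-\gamma'|)$. Hence Lemma 1 also gives
\begin{equation}\label{equi}
\|\hat\Lambda^L_\gamma-\hat\Lambda^L_{\gamma'}\|+\|\Lambda_\gamma-\Lambda_{\gamma'}\|
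\le\omega(|\gamma-\gamma'|).
\end{equation}
Convergence on a countable dense subset of the compact set $\cG$ thus implies
uniform convergence. As $\Lambda_\gamma\le L-1$, eventually
$\hat\Lambda^L_\gamma=\hat\Lambda_\gamma$ for all $\gamma$. \hfill$\Box$

\head{Claim B:} $\hat U(\gamma)$ converges a.s.\ to $\E\xi(\gamma,\Lambda_\gamma)$,
uniformly in $\gamma$.

\head{Proof:} By Claim A and Lemma 3(a), we may replace $\hat U(\gamma)$ by
$P_n\xi(\gamma,\Lambda_\gamma)$. This average converges a.s.\ for each $\gamma$. It
is equicontinuous in $\gamma$ by (\ref{equi}) and Lemma 3(a), so the convergence
is uniform. \hfill$\Box$

\head{Claim C:} $\hat U$ has a locally unique, strongly consistent zero.

\head{Proof:} Apply Lemma 4 to $\hat\eta_\gamma$ and $\hat\eta_{\gamma'}$. Both
integrals in (\ref{id}) vanish by (\ref{zero}), so
$\hat U(\gamma')-\hat U(\gamma)=\tilde\bD(\gamma'-\gamma)$. By Claim A,
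(\ref{equi}) and (\ref{conv}), for each $\eps>0$ there is a closed ball
$\cB_\eps\subset\cB$ centered at $\gamma^\circ$ such that, almost surely for all
large $n$,
\begin{equation}\label{lip}
|\hat U(\gamma')-\hat U(\gamma)-\bD(\gamma'-\gamma)|\le\eps\,|\gamma'-\gamma|
\quad\mbox{for all }\gamma,\gamma'\in\cB_\eps .
\end{equation}
Take $\eps=1/(2|\bD^{-1}|)$, using the operator norm. Then
$\gamma\mapsto\gamma-\bD^{-1}\hat U(\gamma)$ has Lipschitz constant at most $1/2$
on $\cB_\eps$. By Claim B, $\hat U(\gamma^\circ)\to\E\xi(\eta^\circ)=0$, so this map
eventually sends $\cB_\eps$ into itself. Its unique fixed point $\hat\gamma$
satisfies $|\hat\gamma-\gamma^\circ|\le2|\bD^{-1}\hat U(\gamma^\circ)|\to0$.
Finally, $\|\hat\Lambda-\Lambda^\circ\|\to0$ by Claim A and (\ref{equi}).
\hfill$\Box$

\medskip
The function $\hat U$ is differentiable, being a finite composition of
continuously differentiable maps. Since (\ref{lip}) holds for every $\eps$, we
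also obtain
\begin{equation}\label{jac}
\bD_n(\gamma^\circ)\to\bD\qquad\mbox{and}\qquad\bD_n(\hat\gamma)\to\bD\qquad\mbox{a.s.}
\end{equation}

\subsection{Asymptotic Normality}

\step{I}
Apply Lemma 4 with $\eta=\eta^\circ$ and $\eta'=\hat\eta$. The first bracket in
(\ref{id}) vanishes. With $X_n=n^{1/2}\bar M(\cdot,\eta^\circ)$, this leaves the
exact equation
\begin{equation}\label{lin}
-\tilde\bD\,n^{1/2}(\hat\gamma-\gamma^\circ)=n^{1/2}P_n(\xi+\mu)+\int(\tilde a-a)\,dX_n .
\end{equation}
By (\ref{conv}) and Claim C, $\tilde\bD\to\bD$ and $\|\tilde a-a\|\to0$ a.s. The
vectors $\xi+\mu$ are bounded and iid with mean zero. Part D therefore follows
from the central limit theorem once the last integral is shown to be $o_p(1)$.

\step{II}
As $F$ is continuous, we can choose $0=t_0<\dots<t_J=\tau$ with
$F(t_i)-F(t_{i-1})\le m/J$. Let $X_n^J(t)$ be the value of $X_n$ at the last grid
point not exceeding $t$. By (\ref{parts}) and $\|\tilde a-a\|_V\le K$,
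\[
\Big|\int(\tilde a-a)\,dX_n\Big|\le\|\tilde a-a\|\sum_{i=1}^J|X_n(t_i)-X_n(t_{i-1})|
+K\|X_n-X_n^J\| .
\]
The increment of one family's martingale over a cell is bounded, with mean zero
and variance at most $m/J$. Hence
$\E\{X_n(t_i)-X_n(t_{i-1})\}^4\le K(J^{-2}+n^{-1})$. In particular, the first term
on the right is $o_p(1)$ for fixed $J$. Doob's inequality on each cell gives
\[
\E\|X_n-X_n^J\|^4\le K(J^{-1}+Jn^{-1}).
\]
Letting $n\to\infty$ and then $J\to\infty$ proves part D.

\step{III}
When $\eta=\eta'=\hat\eta$, equation (\ref{sec}) reduces to (\ref{ahat}) at the
failure times. So $\hat a$ is a case of $\tilde a$, and $\|\hat a-a\|\to0$ a.s.
For each family,
\[
\hat\mu-\mu=\int(\hat a-a)\,dM(\cdot,\hat\eta)
-\int a\,\{y(\cdot,\hat\eta)-y(\cdot,\eta^\circ)\}\,d\hat\Lambda
-\int a\,y(\cdot,\eta^\circ)\,d(\hat\Lambda-\Lambda^\circ).
\]
By Lemma 3 and (\ref{parts}), all three terms tend to zero a.s., uniformly over
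the families, and so does $\hat\xi-\xi$. The strong law now gives
\[
\hat\bV\to\E\xi\xi^T,\qquad\hat\bC\to\E(\xi\mu^T+\mu\xi^T),\qquad
\hat\bG\to\int aa^T\,dF=\E\mu\mu^T ,
\]
where the last equality is the martingale isometry. The three limits sum to
$\Sigma$. Together with (\ref{jac}), this proves part E and completes the proof of
the theorem. \hfill$\Box$

\subsection{The need for Condition 7}
Take $m=1$, no covariates, $\Lambda^\circ(t)=t$, no censoring before $\tau$, and
gamma frailty with mean $1$ and variance $\theta$. Let $n_i=n-i+1$ and
$z_i=1+\theta\hat\Lambda_\theta(\tau_i)$. The recursion (\ref{rec}) reads
$z_i=z_{i-1}(1+\theta/n_i)$, with $z_0=1$. An individual with
$z=1+\theta\hat\Lambda_\theta(T)$ has score
$\theta^{-2}(\log z-1+z^{-1})-\delta\theta^{-1}(1-z^{-1})$. Summation by parts over
the failure times gives
\[
n\hat U(\theta)=\theta^{-2}\sum_i\{n_i\log(1+\theta/n_i)-\theta\}
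=-\sum_i\int_0^1\frac{s\,ds}{n_i+\theta s}.
\]
As soon as one failure is observed, $\hat U<0$ and $\hat U'>0$ everywhere. Thus all
eleven assumptions of ZGH hold as literally stated, yet $\hat U$ has no zero.

\subsection{The need for the corrected weight}
In place of $\hat a(s)$, ZGH use the weight $\pi(s)\hat p(s-)/\mathcal Y(s)$ of
their Steps II and III. Its derivation expands $1/S_n$ with the wrong sign. We show
that the resulting covariance estimator can be inconsistent under Conditions 1--7.

Keep the gamma model above, with $\theta^\circ=1$. Now let a family be, with equal
probabilities, a single person followed until $\tau$ or a pair followed until a
small time $\eps$. By (\ref{score}), $\xi=\int x\,dM$, where
\[
x(t)=\frac{N(t-)}{1+N(t-)}-\frac{H(t-)}{1+H(t-)} .
\]
Also $\dot y=xy$ and $\E\dot\xi=-\int\E(x^2y)\,dt$. Hence, for any bounded
deterministic weight $\alpha$,
\begin{equation}\label{ex}
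\bD=-\int\E\{yx(x+a)\}\,dt,\qquad
\E\Big(\xi+\int\alpha\,dM\Big)^2=\int\E\{y(x+\alpha)^2\}\,dt .
\end{equation}
For $\eps<u<t$ only single persons are at risk, and
\[
S(u)=\frac1{2(1+u)^2},\quad \E k(u,t)=\frac1{2(1+t)^3},\quad
\E q(u)=\frac12\int_u^\tau\frac{(t-1)\,dt}{(1+t)^4}+\frac\tau{2(1+\tau)^3}.
\]
Substitution in (\ref{adj}) shows that $a(u)=u/(1+u)$ on $(\eps,\tau]$, so that
$y(x+a)=0$ there. For $u\le\eps$, the right side of (\ref{adj}) differs by
$O(\eps)$ from its value just after $\eps$, so $a(u)=O(\eps)$. For $t\le\eps$ we
also have $x=N(t-)/2+O(\eps)$ whenever $y>0$, and $\E\{yN(t-)\}=2t+O(t^2)$. By
(\ref{ex}),
\[
\bD=-\eps^2/4+O(\eps^3),\qquad\Sigma=\eps^2/4+O(\eps^3).
\]
In particular, Condition 7 holds for small $\eps$.

For $\eps<s<t$, the product defined by ZGH satisfies
$\hat p(t)/\hat p(s)\to(1+t)/(1+s)$, the reciprocal of the correct factor. On
$(\eps,\tau]$ their weight therefore tends to
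\[
\alpha(s)=(1+s)^3\Big\{\int_s^\tau\frac{(t-1)\,dt}{(1+t)^5}+\frac\tau{(1+\tau)^4}\Big\}
=a(s)-2(1+s)^3\int_s^\tau\frac{t\,dt}{(1+t)^5}.
\]
Their middle matrix estimates $\E(\xi+\int\alpha\,dM)^2$. By (\ref{ex}), this is at
least $\int_\eps^\tau S(\alpha-a)^2ds$, whatever the weight is on $[0,\eps]$. This
lower bound stays away from zero as $\eps\to0$, whereas $\Sigma\to0$. So their
estimator is inconsistent for every sufficiently small $\eps$.

\section{References}
\begin{description}
\item {\sc Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N.} (1993).
{\em Statistical Models Based on Counting Processes}. New York: Springer.
\item {\sc Andersen, P. K. and Gill, R. D.} (1982). Cox's regression model for
counting processes: a large sample study. {\em Ann. Statist.} {\bf 10}, 1100--1120.
\item {\sc Bagdonavi\v{c}ius, V. and Nikulin, M.} (1999). Generalized proportional
hazards model based on modified partial likelihood. {\em Lifetime Data Anal.}
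{\bf 5}, 329--350.
\item {\sc Dabrowska, D. M.} (2006). Estimation in a class of semiparametric
transformation models. {\em IMS Lecture Notes Monogr. Ser.} {\bf 49}, 131--169.
arXiv:math/0511506.
\item {\sc Foutz, R. V.} (1977). On the unique consistent solution to the
likelihood equations. {\em J. Amer. Statist. Assoc.} {\bf 72}, 147--148.
\item {\sc Gill, R. D. and Johansen, S.} (1990). A survey of product-integration
with a view toward application in survival analysis. {\em Ann. Statist.} {\bf 18},
1501--1555.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2006). Prospective survival
analysis with a general semiparametric shared frailty model: a pseudo full
likelihood approach. {\em Biometrika} {\bf 93}, 735--741.
\item {\sc Gorfine, M., Zucker, D. M. and Hsu, L.} (2009). Case-control survival
analysis with a general semiparametric shared frailty model: a pseudo full
likelihood approach. {\em Ann. Statist.} {\bf 37}, 1489--1517.
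\item {\sc Lin, D. Y., Wei, L. J., Yang, I. and Ying, Z.} (2000). Semiparametric
regression for the mean and rate functions of recurrent events. {\em J. R.
Statist. Soc.} {\bf B 62}, 711--730.
\item {\sc Monaco, J. V., Gorfine, M. and Hsu, L.} (2018). General semiparametric
shared frailty model: estimation and simulation with frailtySurv. {\em J. Statist.
Software} {\bf 86}(4).
\item {\sc Murphy, S. A.} (1994). Consistency in a proportional hazards model
incorporating a random effect. {\em Ann. Statist.} {\bf 22}, 712--731.
\item {\sc Murphy, S. A.} (1995). Asymptotic theory for the frailty model.
{\em Ann. Statist.} {\bf 23}, 182--198.
\item {\sc Newey, W. K.} (1994). The asymptotic variance of semiparametric
estimators. {\em Econometrica} {\bf 62}, 1349--1382.
\item {\sc Neyman, J.} (1959). Optimal asymptotic tests of composite statistical
hypotheses. In {\em Probability and Statistics: The Harald Cram\'er Volume},
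213--234. New York: Wiley.
\item {\sc Parner, E.} (1998). Asymptotic theory for the correlated gamma-frailty
model. {\em Ann. Statist.} {\bf 26}, 183--214.
\item {\sc Ranga Rao, R.} (1963). The law of large numbers for $D[0,1]$-valued
random variables. {\em Theory Probab. Appl.} {\bf 8}, 70--74.
\item {\sc Zucker, D. M., Gorfine, M. and Hsu, L.} (2006). Pseudo full likelihood
estimation for prospective survival analysis with a general semiparametric shared
frailty model: asymptotic theory. arXiv:math/0602253. Journal version:
{\em J. Statist. Plann. Inference} {\bf 138} (2008), 1998--2016.
\end{description}

\end{document}
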